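\documentclass[preprint,aip,jcp]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\kT}{k_\text{B}T}
\newcommand{\omb}{\omega_\text{b}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Rate calculation from the work done along the transition state trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anharmonic corrections to the Grote--Hynes rate are usually computed one order at a time and without error estimates. In this paper we obtain all of them from one exact identity: if the anharmonicity is switched on at any speed, the reactive flux changes by the factor $\avg{e^{-W/\kT}}$, where $W$ is the work done along the transition state trajectory. We prove this at every temperature, in any dimension and for general memory kernels, including power laws, provided that the anharmonic potential is bounded and its curvature is below an explicit threshold. The identity yields geometrically convergent bounds on the transmission factor. For an arbitrary smooth saddle, it gives a closed formula for every coefficient of the low-temperature expansion, with a controlled remainder.
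\end{abstract}

\maketitle

\section{Introduction}

Transition state theory (TST) estimates the rate of an activated process from the equilibrium flux through a dividing surface (DS) near the top of the barrier.\cite{Wigner38,Haenggi90} In a solvent, trajectories recross the DS, and the true rate is smaller than this estimate by the transmission factor $\kappa$. For a parabolic barrier, $\kappa$ was found by Kramers\cite{Kramers40} for white noise and by Grote and Hynes\cite{Grote80} for the generalized Langevin equation (GLE). Pollak\cite{Pollak86} recovered their result from the normal modes of an equivalent Hamiltonian model.\cite{Zwanzig73}

Anharmonic barriers have mostly been treated by perturbation theory. Pollak and Talkner\cite{Pollak93} obtained the correction of order $\kT$ for one degree of freedom with memory friction, and Talkner\cite{Talkner94} compared several schemes for Fokker--Planck dynamics. Bartsch, Revuelta, Benito and Borondo developed a geometric approach based on the transition state (TS) trajectory, the one solution that stays near the barrier top under a given realization of the noise.\cite{Bartsch05} Its stable manifold meets the DS at a critical velocity, and $\kappa$ is an average over that velocity.\cite{Bartsch12} In Ref.~\onlinecite{Bartsch16}, which is our starting point, they expanded this average to order $\kT$ for a one-dimensional barrier with exponential friction. They also treated multidimensional barriers and reached second order for particular model potentials.\cite{Bartsch12,Bartsch19}

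Results to all orders exist for Markovian dynamics. Ekstedt\cite{Ekstedt22} has given a perturbative scheme for nucleation under white noise. Bony, Le~Peutrec and Michel\cite{Bony22} proved, by constructing quasimodes, that the rate prefactor has a complete asymptotic expansion for a class of finite-dimensional Fokker--Planck operators. For general memory friction we know of no closed formula for the general coefficient and no proof of the expansion. Nor do we know of an approximation scheme whose error is controlled at finite temperature.

In this paper we supply all three. They follow from the identity
\begin{equation}\label{main}
 \frac{J}{J_0}=\avg{e^{-W/\kT}} ,
\end{equation}
in which $J$ and $J_0$ are the exact reactive fluxes over the anharmonic and the parabolic barrier. Here $W$ is the work done along the TS trajectory while the first barrier is grown out of the second. For slow switching, Eq.~\eqref{main} reduces $\ln J$ to a stationary average that contains neither a DS nor a critical velocity. This average is simple enough to be expanded to all orders at once.

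Equation~\eqref{main} has the form of Jarzynski's equality,\cite{Jarzynski97} but it determines a dynamical flux, recrossings included, instead of an equilibrium free energy. The idea behind our proof is MacKay's observation\cite{MacKay90} that the flux over a saddle is an integral over the invariant manifold at its top. Two other lines of work are related. Craven, Bartsch and Hernandez\cite{Craven14} linked decay rates on periodically driven barriers to the stability of the TS trajectory. Kuznets-Speck and Limmer\cite{Kuznets21} related driven and equilibrium rates through the heat dissipated along transition paths. To our knowledge, Eq.~\eqref{main} is new.

The paper is organized as follows. Sections~\ref{sec:rate} and~\ref{sec:GLE} define the flux and the dynamics. Section~\ref{sec:mf} constructs the stable manifold and the TS trajectory without perturbation theory. Section~\ref{sec:work} proves Eq.~\eqref{main}. Section~\ref{sec:kappa} derives the bounds on the transmission factor and its expansion, and Sec.~\ref{sec:conclu} concludes.

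\section{The reactive flux}
\label{sec:rate}

We use mass-scaled coordinates $q=(x,q_\perp)\in\mathbb R^n$ with velocities $v$, and write $\beta=1/\kT$. The symbol $|\cdot|$ denotes the Euclidean norm or the operator norm, and $M$ denotes a constant whose value may change from line to line. The potential is
\begin{equation}
 U(q)=\tfrac12\,q\cdot Kq+V(q),\qquad K=\operatorname{diag}(-\omb^2,K_\perp),
\end{equation}
where $K_\perp$ is positive definite and $V$ is the anharmonic part. With the DS at $x=0$, the reactive flux is\cite{Chandler78}
\begin{equation}\label{J}
 J[V]=\int dq_\perp\,dv\;e^{-\beta[v^2/2+U(0,q_\perp)]}\,v_x\avg{\chi}.
\end{equation}
The brackets denote the noise average. The function $\chi$ is $1$ if the trajectory launched from the DS escapes to the products, $x(t)\to+\infty$, and $0$ otherwise. The rate is $J$ divided by the partition function of the reactants.

TST replaces $\chi$ by the step function $\theta(v_x)$, and $\kappa=J/J^\text{TST}$. For $V=0$ the flux is $J_0$ and $\kappa=\lambda/\omb$, where $\lambda$ is the Grote--Hynes frequency defined below. Therefore
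\begin{equation}\label{kappa}
 \kappa=\frac{\lambda}{\omb}\,\frac{J/J_0}{\avg{e^{-\beta V(0,q_\perp)}}_\perp},
\end{equation}
where $\avg{\dots}_\perp$ is a Gaussian average with covariance $\kT K_\perp^{-1}$. The denominator is an equilibrium quantity, and it equals $1$ if $n=1$ and $V(0)=0$. It remains to find $J/J_0$.

\section{The generalized Langevin equation}
\label{sec:GLE}

\subsection{The friction kernel}

The dynamics is
\begin{equation}\label{GLE}
 \ddot q+\int_0^t\Gamma(t-t')\,\dot q(t')\,dt'+\nabla U(q)=R(t).
\end{equation}
The noise $R$ is centered, Gaussian and independent of the initial conditions, with $\avg{R(t)R(t')^{\rm T}}=\kT\,\Gamma(t-t')$. The kernel has the form
\begin{equation}
 \Gamma(t)=\int_0^\infty\cos(\omega t)\,\rho(d\omega),
\end{equation}
where $\rho$ is a finite measure with values in the real symmetric positive semidefinite matrices. In terms of the Laplace transform $\hat\Gamma$, we define
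\begin{equation}
 D(z)=z^2+z\hat\Gamma(z)+K
     =z^2+K+\int_0^\infty\frac{z^2}{z^2+\omega^2}\,\rho(d\omega).
\end{equation}

We assume that $\Gamma(t)\to0$, that $\Gamma$ is absolutely continuous with integrable derivative, and that $D(i\omega)$ is invertible for all real $\omega$. The last condition excludes undamped oscillations. It holds whenever $\int_0^\infty\Gamma(t)\cos(\omega t)\,dt$ is positive definite for $\omega\ne0$. All power laws $(1+|t|/\tau)^{-a}$ with $a>0$ are thus allowed. So is the exponential kernel, for which Eq.~\eqref{GLE} is the model of Ref.~\onlinecite{Bartsch16} with the auxiliary coordinate initially in equilibrium.

\subsection{Response near a harmonic barrier}

For nonreal $z$ in the right half-plane, the imaginary part of $D(z)$ is definite, so $D(z)$ is invertible. For real $z>0$, $D(z)$ increases strictly from $K$, and exactly one of its eigenvalues crosses zero. Hence $D^{-1}$ has a single pole $\lambda>0$ in the half-plane. Its residue is $hh^{\rm T}$, where
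\begin{equation}
 D(\lambda)h=0,\qquad h\cdot D'(\lambda)h=1 .
\end{equation}
Since $h\cdot Kh<0$, the component $h_x$ is nonzero, and we take it to be positive.

Let $G_+(t)$ be the causal response, which vanishes for $t<0$ and has the Laplace transform $D^{-1}$. Removing its growing part gives
\begin{equation}\label{G}
 G(t)=G_+(t)-hh^{\rm T}e^{\lambda t},\qquad t\in\mathbb R .
\end{equation}
A shift of the inversion contour across the pole shows that $G$ has the Fourier transform $D(i\omega)^{-1}$. In particular, $G$ is bounded and $\int G\,dt=K^{-1}$. The matrix $D(z)/(1+z)^2$ is the identity plus the transform of an integrable function, and it is invertible on the imaginary axis. By Wiener's lemma its inverse there has the same form. Thus $G$ and $\dot G$ are integrable, and we put
\begin{equation}
 g=\int_{-\infty}^\infty|G(t)|\,dt .
\end{equation}

The TS trajectory of the harmonic barrier\cite{Bartsch05} is the convolution $Y=G*R$. It is a stationary Gaussian process, whose covariance we call $\kT\,C(t)$. Because $\Gamma$ decays and $G$ is integrable, $C(t)\to0$. Now $D-D^\dagger$ is the Fourier transform of $\dot\Gamma$, and $D^{-1}-D^{\dagger-1}=-D^{-1}(D-D^\dagger)D^{\dagger-1}$. Transforming back, we find
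\begin{equation}\label{C}
 \dot C(t)=G(-t)-G(t),\qquad C^0\equiv C(0)=K^{-1}+\frac{2}{\lambda}\,hh^{\rm T},
\end{equation}
where the second relation is the integral of the first over $t>0$.

\section{Invariant structures of the anharmonic barrier}
\label{sec:mf}

We call $V$ \emph{admissible} if it is smooth, if $V$ and $\nabla V$ are bounded, and if
\begin{equation}\label{adm}
 |\nabla^2V|\le\eta\quad\text{with}\quad \epsilon\equiv g\eta<\tfrac12 .
\end{equation}
In one dimension and in the limit of short memory, $g\to1/\omb^2$, so that the curvature may deviate from its harmonic value by up to one half. We assume admissibility until Sec.~\ref{sec:local}, where the assumption is removed for the low-temperature expansion. We also fix $\sigma\in(0,\lambda)$ so small that $g_\sigma=\int|G(t)|e^{-\sigma t}dt$ satisfies $g_\sigma\eta<1/2$.

\subsection{The stable manifold}

Consider the solution of Eq.~\eqref{GLE} with initial values $q_0,v_0$, and put $f=R-Kq_0-\nabla V(q)$. Variation of constants and Eq.~\eqref{G} give
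\begin{align}
 q(t)&=q_0+G(t)v_0+\int_0^\infty G(t-t')f(t')\,dt'+h\,u_\infty e^{\lambda t},\label{fate}\\
 u_\infty&=h\cdot\Big[v_0+\int_0^\infty e^{-\lambda t}f(t)\,dt\Big].\label{uinf}
\end{align}
The first three terms in Eq.~\eqref{fate} are almost surely $O(e^{\sigma t})$. The trajectory is therefore reactive if $u_\infty>0$ and nonreactive if $u_\infty<0$. The stable manifold is the set $u_\infty=0$.

We need to know that this set carries no flux. Take two solutions with the same $q_0$ and $R$, whose initial velocities differ by a vector $w$ parallel to $h$. Let $\Delta$ be their difference. The difference $\delta f$ of the forces is bounded, and $|\delta f|\le\eta|\Delta|$. For $0\le t\le t_*$,
\begin{equation}\label{Delta}
 \Delta(t)=G(t)w+\int_0^{t_*}G(t-t')\,\delta f(t')\,dt'+h\,b\,e^{\lambda t},
\end{equation}
where $b=h\cdot[w+\int_0^{t_*}e^{-\lambda t}\delta f\,dt]$. With $A=\int_0^{t_*}e^{-\sigma t}|\Delta|\,dt$, these two relations imply
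\[
 A\le g_\sigma|w|+g_\sigma\eta A+M|b|e^{(\lambda-\sigma)t_*},\qquad
 |w|\le |b|/|h|+\eta A .
\]
Since $g_\sigma\eta/(1-g_\sigma\eta)<1$, it follows that $|w|\le M|b|e^{(\lambda-\sigma)t_*}$. Equation~\eqref{Delta} at $t=t_*$ also gives $|b|e^{\lambda t_*}\le M(1+|w|+|\Delta(t_*)|)$. For all large $t_*$ we conclude that
\begin{equation}\label{sep}
 |w|\le Me^{-\sigma t_*}\big(1+|\Delta(t_*)|\big).
\end{equation}
If both solutions have $u_\infty=0$, then $\Delta$ is bounded by Eq.~\eqref{fate}, and so $w=0$. Each line parallel to $h$ in velocity space thus contains at most one critical velocity. Consequently, $\chi=\theta(u_\infty)$ almost everywhere in Eq.~\eqref{J}.

\subsection{The TS trajectory and its work}

A \emph{protocol} is a family $V_t$ of admissible potentials with common bounds, such that $V_t=0$ for $t\le-t_0$ and $V_t=V$ for $t\ge0$. We take it continuous and piecewise smooth in $t$, with $\partial_tV_t$ and $\partial_t\nabla V_t$ bounded. Its TS trajectory is the solution of
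\begin{equation}\label{TS}
 q^\ddag(t)=Y(t)-\int_{-\infty}^\infty G(t-t')\,\nabla V_{t'}\big(q^\ddag(t')\big)\,dt' .
\end{equation}
The right-hand side is a contraction with constant $\epsilon$ for $q^\ddag-Y$ in the supremum norm. Hence $q^\ddag$ exists and is unique. It is the solution of the driven GLE that stays within a bounded distance of $Y$ for all times. The work done along it is
\begin{equation}\label{W}
 W=\int_{-t_0}^0(\partial_tV_t)\big(q^\ddag(t)\big)\,dt .
\end{equation}
For a potential that does not depend on time, Eq.~\eqref{TS} likewise defines a stationary TS trajectory.

\section{The work identity}
\label{sec:work}

We now prove that Eq.~\eqref{main} holds for every protocol and every temperature. We do so first for a finite bath, and then pass to the limit.

\subsection{A finite bath}

Move the mass of $\rho$ in each interval $((k-1)/N,k/N]$, $k\le N^2$, to the right endpoint, and drop the rest. The resulting measure can be written as $\sum_j\gamma_j\gamma_j^{\rm T}\delta_{\omega_j}$ with vectors $\gamma_j$. Its GLE is generated by the Hamiltonian\cite{Zwanzig73}
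\begin{equation}
 H=\tfrac12v^2+U(q)+\tfrac12\sum_j\big[P_j^2+(\omega_jQ_j-\gamma_j\cdot q)^2\big].
\end{equation}
Up to a factor independent of $V$, the reactive flux is the phase space integral of $e^{-\beta H}\delta(x)v_x\chi$. In this subsection and the next, $\lambda$, $h$, $G$, $Y$ and $C$ refer to the finite bath.

The harmonic part $H_0$ of $H$ is positive definite on $x=0$ and has one unstable normal mode.\cite{Pollak86} There are therefore linear canonical coordinates $X=(u,s,y)$, with $s$ the momentum conjugate to $u$, in which
\begin{equation}
 H_0=\lambda us+H_c(y)
\end{equation}
and $H_c$ is positive definite. The harmonic trajectory that passes through $X$ at $t=0$ is
\begin{equation}\label{harm}
 h\,(ue^{\lambda t}-se^{-\lambda t})+Y(t),
\end{equation}
where $Y$ is the contribution of the stable modes and depends linearly on $y$.

Let these modes have frequencies $\Omega_k$, and let $h_k$ be the $q$ components of their unit eigenvectors. Then $\sum_k|h_k|^2\le n$ and, for $t>0$,
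\[
 G(t)=-hh^{\rm T}e^{-\lambda t}+\sum_k h_kh_k^{\rm T}\,\frac{\sin\Omega_kt}{\Omega_k}.
\]
If $y$ is distributed with weight $e^{-\beta H_c}$, then $Y$ is Gaussian with $C(t)=\sum_kh_kh_k^{\rm T}\cos(\Omega_kt)/\Omega_k^2$. This function again satisfies Eq.~\eqref{C}, the second relation following from $D(0)=K$.

As $N\to\infty$, the kernel, $D$ and $G_+$ converge locally uniformly, and so $\lambda$ and $h$ converge. The sum in $G$ is at most $(n\tr C^0)^{1/2}$, which is bounded uniformly in $N$. Hence $G$ converges in the norm $\int|\cdot|e^{-\sigma t}dt$, and $C$ converges locally uniformly. We take $N$ so large that $g_\sigma\eta<1$.

Now start at time $-t_0$ on the harmonic trajectory~\eqref{harm} and apply the protocol. Call the phase point reached at time zero $\Psi(X)$. The map $\Psi$ is canonical. Since $\nabla V_t$ and $\nabla^2V_t$ are bounded, so are $\Psi(X)-X$ and the Jacobian matrix of $\Psi$. The energy changes by the work, so that
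\begin{equation}\label{Htilde}
 \tilde H(X)\equiv H(\Psi(X))=H_0(X)+W(X).
\end{equation}
Here $W(X)$ is the integral~\eqref{W} taken along this trajectory, and it is bounded. We use $X$ as coordinates for the anharmonic system, whose Hamiltonian is then $\tilde H$.

As in Eq.~\eqref{fate}, the driven trajectory satisfies
\begin{align}
 q(t)&=Y(t)-h\,se^{-\lambda t}-\int G(t-t')\nabla V_{t'}(q(t'))\,dt'+h\,u_\infty e^{\lambda t},\label{driven}\\
 u_\infty&=u-\int e^{-\lambda t}\,h\cdot\nabla V_t(q(t))\,dt .\label{udriven}
\end{align}
Thus $u_\infty$ is continuous in $X$, and $|u_\infty-u|<L$ for a constant $L$. If $u_\infty=0$, Eq.~\eqref{driven} is a contraction in the norm $\sup_{t\ge-t_0}e^{-\sigma t}|q(t)|$. It determines $q$ uniquely from $s$ and $y$, and Eq.~\eqref{udriven} then determines $u$. The stable manifold is therefore a graph $u=\phi(s,y)$ with $|\phi|<L$, and the reactive trajectories are those with $u>\phi$.

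The key observation is that for $s=0$ and $u_\infty=0$, Eq.~\eqref{driven} is Eq.~\eqref{TS}. \emph{The points of the stable manifold with $s=0$ are exactly the TS trajectories of the protocol.}

\subsection{A change of the dividing surface}

The current $j=\chi\,e^{-\beta\tilde H}\dot X$ has no divergence, because $\chi$ is constant along trajectories. The reactive flux is its flux out of the first of the two regions
\[
 \mathcal R_1=\{x\circ\Psi<0\},\qquad \mathcal R_2=\{u<L,\ s>0\}.
\]
We claim that the flux out of $\mathcal R_2$ is the same.

Let $\psi$ be a smooth function of compact support that equals $1$ near the origin, and let $\psi_r(X)=\psi(X/r)$. The divergence theorem gives
\begin{equation}\label{div}
 \int_{\mathcal R_i}j\cdot\nabla\psi_r\,dX=\int_{\partial\mathcal R_i}\psi_r\,j\cdot dS .
\end{equation}
The jump of $\chi$ does not contribute. Indeed, the stable manifold is closed, invariant and of zero volume, so it carries no flux through any hypersurface. As $r\to\infty$, the right-hand sides tend to the two fluxes, which are absolutely convergent integrals. Since $|\dot X|\le M(1+|X|)$, the function $\dot X\cdot\nabla\psi_r$ is uniformly bounded, and it tends to zero pointwise. The claim therefore follows by dominated convergence, provided that $\chi e^{-\beta H_0}$ is integrable over the points that lie in only one of the two regions.

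To check this, note that $x\circ\Psi$ differs from $h_x(u-s)+Y_x(0)$ by a bounded amount, and put $d=|Y_x(0)|/h_x+M$. Then $u-s<d$ inside $\mathcal R_1$, and $s-u\le d$ outside it. Moreover, $u>-L$ wherever $\chi=1$. There are three cases.
\begin{enumerate}
\item In $\mathcal R_2\setminus\mathcal R_1$ we have $|u|<L$ and $0<s\le d+L$, so that $us\ge-L(d+L)$.
\item In the part of $\mathcal R_1\setminus\mathcal R_2$ with $s>0$, we have $u\ge L$ and $s>\max(0,u-d)$. The integral of $e^{-\beta\lambda us}$ over this set is at most $M(1+d)$.
\item In the part with $s\le0$, the point $(u,s)$ lies in a triangle of side $d+L$, on which $us\ge-d^2/4$.
\end{enumerate}
Because $d$ grows only linearly in $y$, the remaining integral against $e^{-\beta H_c}$ converges in the first two cases. In the third it converges because $H_c-\lambda Y_x(0)^2/4h_x^2$ is positive definite. This form is the value of $H_0$ at $u=-s=-Y_x(0)/2h_x$, where $x=0$. The claim is proved.

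The flux out of $\mathcal R_2$ can be integrated exactly. On the face $u=L$ we have $\chi=1$, and the outward velocity is $\dot u=\partial_s\tilde H$. On the face $s=0$ it is $-\dot s=\partial_u\tilde H$. For fixed $y$, the two faces contribute
\[
 \int_0^\infty\! ds\,\big(e^{-\beta\tilde H}\partial_s\tilde H\big)_{u=L}
 +\int_{\phi(0,y)}^{L}\! du\,\big(e^{-\beta\tilde H}\partial_u\tilde H\big)_{s=0}
 =\kT\,e^{-\beta\tilde H(\phi(0,y),0,y)} .
\]
Only the TS trajectory is left. By Eq.~\eqref{Htilde}, the total flux is
\begin{equation}\label{finite}
 \kT\int dy\,e^{-\beta H_c(y)}\,e^{-\beta W},
\end{equation}
with $W$ given by Eq.~\eqref{W}. Division by the same expression for $V_t\equiv0$ proves Eq.~\eqref{main} for the finite bath.

For $V=0$, the integral~\eqref{finite} also reproduces $\kappa=\lambda/\omb$, because the determinant of the force constants satisfies $\lambda^2\prod_k\Omega_k^2=\omb^2\det K_\perp\prod_j\omega_j^2$.

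\subsection{The continuous bath}

We first take the limit $N\to\infty$ on the left of Eq.~\eqref{main}. Realize all the noises through one spectral representation, with the frequencies rounded as above. They then converge to $R$ in mean square, locally uniformly in time. By Gronwall's inequality, the solutions of Eq.~\eqref{GLE} converge in probability on bounded intervals. Since $\nabla V$ is bounded, the variable $u_\infty$ of Eq.~\eqref{uinf} converges as well. Its limit is nonzero almost everywhere, by Eq.~\eqref{sep}. Hence $J$ and $J_0$ converge by dominated convergence.

On the right, the covariance of $Y$ converges, and $\avg{|Y|^2}$ and $\langle|\dot Y|^2\rangle$ are bounded uniformly in $N$. Thus $Y$ converges in law in the norm $\sup_{t\ge-t_0}e^{-\sigma t}|\cdot|$. In this norm the fixed point of Eq.~\eqref{TS} depends continuously on $Y$, and also on $G$ in the norm $\int|\cdot|e^{-\sigma t}dt$. The work is a bounded continuous function of that fixed point, so $\avg{e^{-\beta W}}$ converges. This completes the proof of Eq.~\eqref{main}.

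\subsection{Slow switching}

Let $V_\alpha$, $0\le\alpha\le1$, be a piecewise linear path of admissible potentials from $0$ to $V$. Let $q_\alpha$ be the stationary TS trajectory of $V_\alpha$. We traverse the path at constant speed, reaching $\alpha$ at the time $t_\alpha=(\alpha-1)t_0$, so that
\[
 W=\int_0^1(\partial_\alpha V_\alpha)\big(q^\ddag(t_\alpha)\big)\,d\alpha .
\]
Subtracting the equations~\eqref{TS} for $q^\ddag$ and $q_\alpha$ and iterating, we obtain
\[
 |q^\ddag(t_\alpha)-q_\alpha(t_\alpha)|\le M\int\mathcal G(t)\min(1,|t|/t_0)\,dt,
 \qquad \mathcal G=\sum_{k\ge1}\eta^{k-1}|G|^{*k}.
\]
The function $\mathcal G$ is integrable because $\epsilon<1$. As $t_0\to\infty$, we may therefore replace $q^\ddag$ by $q_\alpha$ in $W$.

A stationary Gaussian process with $C(t)\to0$ is mixing. After the replacement, the values of the integrand at two different $\alpha$ thus become uncorrelated, and the variance of $W$ tends to zero. Since $W$ is bounded uniformly in $t_0$, Eq.~\eqref{main} becomes
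\begin{equation}\label{TI}
 \ln\frac{J}{J_0}=-\beta\int_0^1\avg{(\partial_\alpha V_\alpha)\big(q_\alpha(0)\big)}d\alpha .
\end{equation}
This is the analogue for rates of Kirkwood's thermodynamic integration.\cite{Kirkwood35} It says that the response of $\ln J$ to a change of the potential is $-\beta$ times the average of that change along the TS trajectory.

\section{The transmission factor}
\label{sec:kappa}

\subsection{Bounds at finite temperature}

Apply Eq.~\eqref{TI} to a path that leads from $0$ to $V^{a}$ and then straight on to $V^{b}$. The second segment gives
\begin{equation}\label{mono}
 -\beta\sup(V^b-V^a)\le\ln\frac{J[V^b]}{J[V^a]}\le-\beta\inf(V^b-V^a).
\end{equation}
Within the admissible class, raising the potential anywhere can therefore never increase the flux, whatever the memory of the bath. In one dimension with $V(0)=0$, the Grote--Hynes value is an upper bound on $\kappa$ if $V\ge0$ and a lower bound if $V\le0$.

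From now on we take $V_\alpha=\alpha V$. Define the iterates
\begin{equation}
 q_\alpha^{[0]}=Y,\qquad q_\alpha^{[k+1]}=Y-\alpha\,G*\nabla V(q_\alpha^{[k]}).
\end{equation}
Write $\|\cdot\|_p$ for the $L^p$ norm of a stationary process at a fixed time, and put $F=\|\nabla V(Y)\|_2$. Minkowski's inequality gives $\|G*f\|_p\le g\|f\|_p$. By induction, all iterates and $q_\alpha$ itself lie within the distance $\alpha gF/(1-\epsilon)$ of $Y$ in $L^2$, and
\[
 \|q_\alpha-q_\alpha^{[k]}\|_2\le(\alpha\epsilon)^k\,\frac{\alpha gF}{1-\epsilon}.
\]
On the segment between $q_\alpha$ and $q_\alpha^{[k]}$ we therefore have $\|\nabla V\|_2\le F/(1-\epsilon)$. The Cauchy--Schwarz inequality and Eq.~\eqref{TI} now yield
\begin{equation}\label{bound}
 \left|\ln\frac{J}{J_0}+\beta\int_0^1\avg{V\big(q_\alpha^{[k]}(0)\big)}d\alpha\right|
 \le\frac{\beta gF^2\,\epsilon^k}{(k+2)(1-\epsilon)^2}.
\end{equation}
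Together with Eq.~\eqref{kappa}, this brackets $\kappa$ between bounds that converge geometrically. If $\nabla V(0)=0$, then $\beta F^2\le\eta^2\tr C^0$, and the convergence is uniform in the temperature. For $k=0$ only ordinary Gaussian integrals over $\mathbb R^n$ are needed.

\subsection{Expansion to all orders}

Suppose that $V=O(|q|^3)$ at the origin, and solve $q_\alpha=Y-\alpha G*\nabla V(q_\alpha)$ as a formal power series in $Y$. By H\"older's inequality, the term of degree $k$ is $O(T^{k/2})$ in every $L^p$. The remainder estimate of Taylor's theorem holds on all of $\mathbb R^n$, because $V$ and $\nabla V$ are bounded. The series truncated at degree $k$ thus solves the equation up to a residual $O(T^{(k+1)/2})$ in $L^2$.

By the contraction property, the truncated series differs from $q_\alpha$ by at most $1/(1-\epsilon)$ times this residual. The resulting error in $\avg{V(q_\alpha)}$ is of the same order, uniformly in $\alpha$. Since $k$ is arbitrary and odd Gaussian moments vanish, Eq.~\eqref{TI} gives, for every $\ell_0$,
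\begin{equation}\label{series}
 \ln\frac{J}{J_0}=\sum_{\ell=1}^{\ell_0}a_\ell\,(\kT)^\ell+O(T^{\ell_0+1}).
\end{equation}

To find the coefficients we organize the formal series by trees, as in stochastic quantization.\cite{Parisi81} In the Taylor expansion of $V(Y+\delta)$, the term of order $k$ attaches $k$ copies of $\delta=-\alpha G*\nabla V(Y+\delta)$ to a vertex, with the weight $1/k!$. Repeated substitution produces each tree with labeled vertices once:
\[
 V(q_\alpha(0))\sim\sum_{m\ge1}\frac{(-\alpha)^{m-1}}{(m-1)!}\sum_{\mathcal T}\int dt_2\cdots dt_m\;
 \mathcal D_{\mathcal T}\prod_{i=1}^mV(q_i)\Big|_{q_i=Y(t_i)} .
\]
Here $t_1=0$, and $\mathcal T$ runs over the trees on the vertices $1,\dots,m$, with the edges directed away from vertex $1$. With $\partial_i$ the gradient in $q_i$, we define
\begin{equation}
 \mathcal D_{\mathcal T}=\prod_{(i\to j)\in\mathcal T}\partial_i\cdot G(t_i-t_j)\,\partial_j,\qquad
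 \mathcal C=\frac12\sum_{i,j=1}^m\partial_i\cdot C(t_i-t_j)\,\partial_j .
\end{equation}
The Gaussian average of a polynomial in the $Y(t_i)$ is obtained by applying $e^{\kT\,\mathcal C}$ and evaluating at the origin. Carrying out the integral over $\alpha$, we arrive at
\begin{equation}\label{al}
 a_\ell=\sum_{m=1}^{2\ell}\frac{(-1)^m}{m!\,(\ell+1)!}\sum_{\mathcal T}\int dt_2\cdots dt_m\;
 \mathcal D_{\mathcal T}\,\mathcal C^{\ell+1}\prod_{i=1}^mV(q_i)\Big|_{q_i=0}.
\end{equation}
The sum stops at $m=2\ell$, because there are $2m+2\ell$ derivatives and each vertex needs at least three. All integrals converge absolutely, since $G$ is integrable and $C$ is bounded.

Let subscripts on $V$ denote derivatives at the saddle, with repeated indices summed. The first coefficient is
\begin{equation}\label{a1}
 a_1=-\tfrac18V_{ijkl}C^0_{ij}C^0_{kl}
 +V_{ijk}V_{i'j'k'}\Big[\tfrac18K^{-1}_{ii'}C^0_{jk}C^0_{j'k'}
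 +\tfrac14\int G_{ii'}C_{jj'}C_{kk'}\,dt\Big].
\end{equation}
For an even potential, with $S_{ij}=V_{ijkl}C^0_{kl}$, the second is
\begin{equation}\label{a2}
 a_2=-\tfrac1{48}V_{ii'jj'kk'}C^0_{ii'}C^0_{jj'}C^0_{kk'}
 +\tfrac18\int\tr(SGSC)\,dt
 +\tfrac1{12}V_{ijkl}V_{i'j'k'l'}\int G_{ii'}C_{jj'}C_{kk'}C_{ll'}\,dt .
\end{equation}
The expansion of $\ln\kappa$ follows from Eq.~\eqref{kappa} and the usual Laplace expansion of its denominator.

\subsection{Arbitrary saddles}
\label{sec:local}

Now let $U$ be any potential that is smooth near a saddle at the origin, with $U(0)=0$ and Hessian $K$. Since $U$ may have wells, a stopping rule is needed to decide which trajectories react. We launch trajectories from the part of the DS inside a small ball $|q|<r$, and count them as reactive if they first leave the ball with $x>0$. Call this flux $J^{(r)}$. We show that \emph{for every sufficiently small fixed $r$, it obeys Eqs.~\eqref{series} and~\eqref{al}}.

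Cut off $U-\frac12q\cdot Kq$ smoothly between the radii $r$ and $2r$. This gives a potential $V_r$ with $|\nabla V_r|\le Mr^2$ and $|\nabla^2V_r|\le Mr$. For small $r$ it is admissible, and $U(0,q_\perp)$, so modified, is uniformly convex. The dynamics inside the ball is unchanged.

Write Eq.~\eqref{fate} for $V_r$ as $q(t)=\xi(t)+hu_\infty e^{\lambda t}$, and put $\delta=h_x/4|h|$. The anharmonic force contributes at most $gMr^2$ to $\xi$, which is less than $\delta r/2$ for small $r$. The other terms of $\xi$ are linear in $q_0$, $v_0$ and $R$. The noise term and its time derivative have variance $O(T)$ uniformly in $t$, because $G$ and $\dot G$ are integrable. We apply Gaussian concentration on each unit time interval up to $t_*=\beta$, in any fixed units. It shows that $|\xi(t)|\le\delta r$ on $[0,t_*]$, except on a set whose weight in Eq.~\eqref{J} is exponentially small in $\beta$.

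Outside this set, a trajectory that leaves the ball at a time $t\le t_*$ has $|hu_\infty|e^{\lambda t}\ge(1-\delta)r$. The $x$ component of this term exceeds $\delta r$ in magnitude, so $x(t)$ has the sign of $u_\infty$. The two criteria for reactivity then agree.

There remain the trajectories that are still in the ball at $t_*$. By Eq.~\eqref{sep}, their initial velocities on any line parallel to $h$ lie in an interval of length at most $Me^{-\sigma\beta}$. Their weight is thus exponentially small too. Hence $J^{(r)}-J[V_r]$ is exponentially small, whereas $J_0$ is proportional to a power of $T$. This proves the statement.

\subsection{Results for one degree of freedom}

Take $V=\sum_{k\ge3}c_kx^k/k$, as in Ref.~\onlinecite{Bartsch16} with unit mass. Equations~\eqref{G} and~\eqref{C} give $G(t)=-\theta(t)\dot C(t)-h^2e^{-\lambda|t|}$. The integrals that we need are therefore
\begin{equation}\label{Ik}
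 I_k=\int G\,C^k\,dt=\frac{C_0^{k+1}}{k+1}-2h^2\int_0^\infty e^{-\lambda t}C(t)^k\,dt,
\end{equation}
where $C_0=2h^2/\lambda-1/\omb^2$. For any of our kernels, $\ln(\kappa\omb/\lambda)$ has the expansion~\eqref{series} with
\begin{align}
 a_1&=-\tfrac34c_4C_0^2+c_3^2\Big(I_2-\frac{C_0^2}{2\omb^2}\Big),\label{a1d}\\
 a_2&=-\tfrac52c_6C_0^3+c_4^2\Big(\tfrac92C_0^2I_1+3I_3\Big)\qquad(c_3=c_5=0).\label{a2d}
\end{align}

For $\Gamma(t)=(\gamma_0/\tau)e^{-|t|/\tau}$, the function $D^{-1}$ has three poles $\lambda_0=\lambda$, $\lambda_1$ and $\lambda_2$, which we take to be distinct. Put
\[
 r_0=\lambda_0,\quad r_1=-\lambda_1,\quad r_2=-\lambda_2,\qquad
 A_i=\frac{\lambda_i+1/\tau}{r_i\prod_{j\ne i}(\lambda_i-\lambda_j)} .
\]
Then $h^2=\lambda A_0$ and $C(t)=\sum_iA_ie^{-r_i|t|}$, so that
\begin{equation}\label{Ikexp}
 I_k=\frac{C_0^{k+1}}{k+1}-2\lambda A_0\sum_{i_1,\dots,i_k=0}^2
 \frac{A_{i_1}\cdots A_{i_k}}{\lambda+r_{i_1}+\dots+r_{i_k}} .
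\end{equation}
All integrals in Eq.~\eqref{al} are elementary in the same way.

These formulas can be checked by hand against known results. In the variables $\mu=\lambda/\omb$ and $\nu^2=\lambda(\lambda+1/\tau)/\omb^2$ of Ref.~\onlinecite{Bartsch16},
\[
 C_0=\frac{(1-\mu^2)(\mu^2+\nu^2)}{\omb^2\,[\mu^4+\mu^2(\nu^2-1)+\nu^2]},
\]
and the quartic term of $\mu a_1\kT$ is identical to the one found there. For the cubic term, take $\omb^2=3/2$, $\tau=1/4$ and $\gamma_0=5/8$. The poles are $1$, $-2$ and $-3$, with $(A_0,A_1,A_2)=(\frac5{12},-\frac13,\frac1{12})$. Equation~\eqref{a1d} and the formula of Ref.~\onlinecite{Bartsch16} both give the contribution $-193c_3^2/9072$ to $a_1$.

In the white noise limit $\tau\to0$,
\[
 C(t)=\frac{e^{-\mu\omb|t|}-\mu^2e^{-\omb|t|/\mu}}{\omb^2(1+\mu^2)} .
\]
With $p=\mu^2+\mu^{-2}$, Eqs.~\eqref{a1d} and~\eqref{a2d} become
\begin{align}
 a_1&=-C_0^2\Big[\frac{3c_4}{4}+\frac{c_3^2}{6\omb^2}\,\frac{10p+41}{2p+5}\Big],\\
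 a_2&=-C_0^3\Big[\frac{5c_6}{2}+\frac{3c_4^2}{2\omb^2}\,\frac{6p^2+50p+91}{(p+2)(3p+10)}\Big].
\end{align}
The first line is the known leading correction.\cite{Pollak93,Bartsch12} For strong damping, $p\to\infty$, the second tends to $-5c_6/2\omb^6-3c_4^2/\omb^8$. This agrees with the Smoluchowski quadrature, by which $J/J_0$ is the reciprocal of the Gaussian average of $e^{\beta V}$ with variance $\kT/\omb^2$.

\section{Concluding remarks}
\label{sec:conclu}

We have shown that the reactive flux over an anharmonic barrier is determined by the work done along its TS trajectory. The logarithm of the flux then behaves like a free energy, and the TS trajectory takes the place of the equilibrium ensemble. The friction enters only through the response $G$ and the correlation function $C$ of the parabolic barrier, so no Markovian embedding of the bath is needed. The correction of Ref.~\onlinecite{Bartsch16} corresponds to the first member of the family~\eqref{al}, which covers all orders, all dimensions and general memory kernels.

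The results have three limitations. First, the statements at finite temperature, Eqs.~\eqref{main} and~\eqref{TI}--\eqref{bound}, are proved only for admissible potentials. For other saddles we have proved the asymptotic series, and we do not claim that it converges. Second, we have assumed that $\Gamma(0)$ is finite, so white noise enters only as a limit of the coefficients. Third, as in Ref.~\onlinecite{Bartsch16}, the flux accounts for recrossings in the barrier region. It does not account for returns after an excursion through a well, which control the rate at very weak friction.\cite{Haenggi90,Gould26}

\end{document}
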